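# Stable circulation modes with an arbitrarily small duty cycle in a dual-core matter-wave soliton laser

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the matter-wave laser of Chen and Malomed, in which a reservoir feeds an attractive cavity by tunneling and atoms leave through a valve. Its stable soliton-circulation mode was known from simulations, with a duty cycle of about 30%. We prove that, for every value of the valve parameter, the same equations have stable circulation modes with an arbitrarily small duty cycle and an arbitrarily large mean flux. The pulse shape, period and flux are explicit at leading order. For an undepleted reservoir the mode is an exactly periodic, exponentially attracting orbit. With depletion included, the number of pulses is proportional to the initial norm of the reservoir, which is the best possible order.

## I. Introduction and the model

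A Bose–Einstein condensate coupled to a waveguide can act as a matter-wave laser, and solitons offer a way to divide its output into short pulses. Proposed schemes use a sudden change of the trap and scattering length [1], a spatially varying scattering length [2], or a dark soliton in a ring with a stroboscopic outcoupler [3].

The dual-core laser of Chen and Malomed [4,5] needs no time-dependent control. The cavity field $\psi$ and reservoir field $\phi$ obey, on $0<x<1$,

$$i\psi_t=-\tfrac12\psi_{xx}-|\psi|^2\psi-\kappa\phi,\tag{1}$$

$$i\phi_t=-\tfrac12\phi_{xx}+\varepsilon|\phi|^2\phi-\kappa\psi,\tag{2}$$

$$\phi(0)=\phi(1)=\psi(0)=0,\qquad \psi_x(1)=iq\psi(1),\tag{3}$$

with $\kappa,\varepsilon,q>0$. The last condition describes the valve. If $N_1$ and $N_2$ are the integrals of $|\psi|^2$ and $|\phi|^2$, the release rate is

$$R(t)=-\frac{d}{dt}(N_1+N_2)=q|\psi(1,t)|^2.\tag{4}$$

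The *duty cycle* $\mathcal D$ is the fraction of a period during which $R$ exceeds half its maximum.

The simulations of Ref. [5], with $\varepsilon N_2\approx2$, showed a soliton circulating stably in the cavity, with $\mathcal D=27$–$32\%$. The authors estimated that about 100 pulses precede noticeable depletion, and argued that a larger reservoir would give more. Their explanation was a quasiparticle model, in which $q$ is small and the soliton is assumed to absorb all the matter it meets. We know of no proof of stable circulation in Eqs. (1)–(3), and of no reported mode with a substantially smaller duty cycle.

Here we obtain both by taking $\varepsilon N_2$ large. The ground state of the reservoir is then flat, apart from two thin layers at its ends, and has a large chemical potential $\mu$. These layers inject atoms into the cavity with velocity $k\approx\sqrt{2\mu}$. At this velocity the valve is a good mirror, so the cavity acts as a coherently pumped Fabry–Perot resonator. Such a resonator can hold a soliton much narrower than itself.

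Several ingredients have precedents. The averaged equation used below is the Fabry–Perot form of the Lugiato–Lefever equation, derived formally and studied in optics by Cole *et al.* [6]. Reeves and Davis [7] treated a condensate reservoir as a coherent pump of this type. Phase locking of a soliton to a drive goes back to Kaup and Newell [8]. Stable waves of the local Lugiato–Lefever equation were constructed rigorously in Refs. [9,10], and our Lemma 1 adapts that approach to the nonlocal equation. Finite-time averaging results for related waves appear in Refs. [11,12]. These works do not establish a stable periodic orbit for a cavity damped only at one endpoint, nor its persistence with a dynamical reservoir.

Section II states the results. Section III constructs the soliton of the averaged model. Section IV turns it into a stable periodic orbit of the cavity, and Section V includes depletion. Section VI discusses physical units and limitations.

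## II. Stable circulation modes

Fix $q>0$ and a soliton amplitude $\eta$. Let $K,E$ be the complete elliptic integrals with parameter $\nu$ (the squared modulus), chosen so that $K(\nu)=\eta$. For a large odd integer $n$, set

$$k=\pi\left(n+\tfrac12\right),\qquad \Delta=\left(1-\tfrac\nu2\right)\eta^2+2E\eta,\qquad \mu=\tfrac12k^2-\Delta .\tag{5}$$

Let $\Phi$ be the positive solution of $-\frac12\Phi''+\Phi^3=\mu\Phi$ with $\Phi(0)=\Phi(1)=0$. Explicitly,

$$\Phi=\sqrt{\nu_r}\,b_r\,\mathrm{sn}(b_rx\,|\,\nu_r),\qquad b_r=2K(\nu_r),\qquad \mu=\tfrac12b_r^2(1+\nu_r).\tag{6}$$

Finally, put

$$g=q\eta\,\Big|\int_0^1\Phi(x)\cos k(1-x)\,dx\Big|^{-1}.\tag{7}$$

We operate the laser with $\kappa\approx g\sqrt\varepsilon$ and with the reservoir near its ground state $\Phi/\sqrt\varepsilon$. The limit $\varepsilon\to0$ enlarges the reservoir at fixed $\varepsilon N_2$ and $\kappa^2N_2$. In this limit $u=e^{i\mu t}\psi$ satisfies

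$$iu_t=-\tfrac12u_{xx}-\mu u-|u|^2u-g\Phi,\qquad u(0)=0,\quad u_x(1)=iqu(1).\tag{8}$$

Solutions are understood as mild solutions in $H^1$. Let $Q(y)$ be the 2-periodic function equal to $\operatorname{sech}\eta y$ for $|y|\le1$.

**Theorem 1.** *For every $q>0$ there are $\eta_0$ and $C$ with the following property. If $\eta\ge\eta_0$ and $n\geq n_0(q,\eta)$ is odd, Eq. (8) has a time-periodic solution $u_*$. Its least period $\tau$ satisfies $k\tau\to2$ as $n\to\infty$. For some real $\theta$,*

$$\Big|u_*-\eta e^{i\theta}\big[e^{ik(x-1)}Q(x-1-kt)+e^{-ik(x-1)}Q(1-x-kt)\big]\Big|\le C\eta^{-1/2}\tag{9}$$

*for $0\le x\le1$ and $0\le t\le\tau$. Every solution starting sufficiently close in $H^1$ to the orbit $\mathcal O$ of $u_*$ converges exponentially to a time translate of $u_*$.*

Thus one soliton of width $1/\eta$ bounces between the ends of the cavity with speed $k$. At $x=1$, Eq. (9) gives

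$$R(t)=4q\eta^2\big[Q(kt)+O(\eta^{-3/2})\big]^2 .\tag{10}$$

It follows that, with relative errors $O(\eta^{-3/2})$,

$$\mathcal D=\frac{\ln(1+\sqrt2)}{\eta},\qquad R_{\max}=4q\eta^2,\qquad R_{\rm mean}=4q\eta,\qquad N_{\rm pulse}=\frac{8q\eta}{k}.\tag{11}$$

As $\eta$ grows, the duty cycle tends to zero and the mean flux tends to infinity. Midway between pulses $R/R_{\max}=O(\eta^{-3})$. The pulses are mutually coherent, since the complex field $u_*$ is periodic.

**Theorem 2.** *Fix $q,\eta,n$ as in Theorem 1. There are $c,C',\beta>0$ with the following property. Suppose that $\varepsilon$ and the quantities*

$$d_1=\operatorname{dist}_{H^1}\big(\psi(\cdot,0),\mathcal O\big),\qquad d_2=\|\sqrt\varepsilon\,\phi(\cdot,0)-\Phi\|_{H^1}+|\kappa/\sqrt\varepsilon-g|$$

*are all at most $c$. Then the solution of Eqs. (1)–(3) exists for $0\le t\le c/\varepsilon$, and for a real phase $\alpha(t)$,*

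$$\operatorname{dist}_{H^1}\big(e^{i\alpha}\psi,\mathcal O\big)\le C'\big[d_1e^{-\beta t}+d_2+\varepsilon(1+t)\big].\tag{12}$$

*During this time the valve emits at least $ck/(3\varepsilon)$ pulses, each obeying Eq. (11).*

The initial norm of the reservoir is about $\|\Phi\|_{L^2}^2/\varepsilon$, so the number of pulses is proportional to it. No faster growth is possible, because each pulse removes a fixed amount of norm. The hypotheses cover an open set of initial data and of parameters $(\kappa,\varepsilon)$.

## III. The averaged model

Section IV will show that the envelope of the circulating wave is governed by

$$A_t=-qA+i\Big[\tfrac12A_{yy}-\Delta A+|A|^2A+A\int_{-1}^1|A|^2dy\Big]-iq\eta,\qquad y\in\mathbb R/2\mathbb Z.\tag{13}$$

**Lemma 1.** *For fixed $q$ and large $\eta$, Eq. (13) has a smooth even stationary solution $U$ with $|U-\eta e^{i\theta}Q|\le C\eta^{-1/2}$, where $C=C(q)$. The linearization $\mathcal L$ about $U$ has only one eigenvalue with real part greater than $-q$. It is the algebraically simple eigenvalue $0$, with eigenfunction $U'$.*

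*Proof.* All constants in this proof are uniform in large $\eta$. Set

$$U=\eta e^{i\theta}v(z),\qquad z=\eta y\in\mathbb R/2\eta\mathbb Z,\qquad \gamma=q/\eta^2,\qquad \sigma=\gamma\sqrt\eta .$$

Use the product $\langle f_1,f_2\rangle=\operatorname{Re}\int f_1\bar f_2\,dz$ and its norm. The stationary equation is

$$F(v):=-\tfrac12v''+\frac{\Delta}{\eta^2}v-|v|^2v-\frac{\|v\|^2}{\eta}v=i\gamma v-\gamma e^{-i\theta}.\tag{14}$$

*The unperturbed wave.* The function $u_0=\mathrm{dn}(z|\nu)$ has $\int u_0=\pi$ and $\|u_0\|^2=2E$, so $F(u_0)=0$ by Eq. (5). It differs from $\operatorname{sech}z$ by $O(e^{-\eta})$ on $|z|\le\eta$. The derivative $H_0=F'(u_0)$ acts as $H_+$ on real parts and as $L_-$ on imaginary parts, where

$$L_-=-\tfrac12\partial_z^2+1-\tfrac\nu2-u_0^2,\qquad L_+=L_--2u_0^2,\qquad H_+=L_+-\tfrac2\eta u_0\langle u_0,\cdot\rangle .$$

We use the classical periodic spectra of these Lamé operators (see, e.g., Ref. [13]):

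- The operator $L_-$ has the simple eigenvalue $0$, with eigenfunction $u_0$. All its other eigenvalues exceed $1/2$.
- The three lowest eigenvalues of $2L_+$ are $\nu-2-2\sqrt{1-\nu+\nu^2}$, $0$, and $\nu-2+2\sqrt{1-\nu+\nu^2}$. They are simple and tend to $-3,0,1$. Their eigenfunctions are even, odd and even.

Since $H_+-L_+=O(1/\eta)$, on even functions $H_+$ has one negative eigenvalue and a uniformly bounded inverse. Put $u_1=-H_+^{-1}u_0$.

The waves $a\,\mathrm{dn}(az|\nu(a))$ with $K(\nu(a))=a\eta$ have the fixed period $2\eta$, frequency $\omega=a^2(1-\nu/2)$ and squared norm $2aE$. At $a=1$ the derivative $\nu'(a)$ is exponentially small. Differentiating their equation in $a$ gives

$$-\langle L_+^{-1}u_0,u_0\rangle=\frac{(2aE)'}{2\omega'}\to1 .$$

Hence $\langle u_0,u_1\rangle\to1$.

We claim that even functions $r$ satisfy

$$\langle H_0r,r\rangle\ge c_0\|r\|^2\quad\text{if}\quad\operatorname{Re}r\perp u_0,\ \ \operatorname{Im}r\perp u_1 .\tag{15}$$

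For real $r$, choose $s$ so that $r+su_1$ is orthogonal to the ground state of $H_+$. This is possible because $\langle H_+u_1,u_1\rangle<0$. Then

$$\langle H_+r,r\rangle=\langle H_+(r+su_1),r+su_1\rangle+s^2\langle u_0,u_1\rangle\ge c_0\|r\|^2 .$$

For the imaginary part, write it as $su_0+r'$ with $r'\perp u_0$. Orthogonality to $u_1$ gives $|s|\le C\|r'\|$, and the gap of $L_-$ proves Eq. (15).

*Existence.* On even functions orthogonal to $iu_0$, the map $H_0^{-1}:L^2\to H^2$ is uniformly bounded. The right side of Eq. (14) has norm $O(\sigma)$. For each $\theta$, the contraction principle therefore gives an even $v=u_0+w$, with $w\perp iu_0$ and $\|w\|_{H^2}=O(\sigma)$, which solves Eq. (14) up to a real multiple of $iu_0$. It depends continuously on $\theta$.

Pair the equation with $iv$, using $\langle F(v),iv\rangle=0$ and $\int v=\pi+O(1/\eta)$. The extra multiple vanishes exactly when $\pi\sin\theta=-2+O(1/\eta)$. By continuity there is a root with $\theta\to-\arcsin(2/\pi)$. This gives $U$, which is smooth by its differential equation.

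*The eigenvalue problem.* Let $H=F'(v)$, so that $H-H_0=O(\sigma)$ on $L^2$. Let $J$ denote multiplication by $-i$. Apart from the constant rotation by $\theta$, we have $\mathcal L=\eta^2(JH-\gamma)$. Translation and phase invariance of $F$ give

$$JHv'=\gamma v',\qquad H(iv)=iF(v)=-\gamma v-i\gamma e^{-i\theta}.\tag{16}$$

We must show that $\gamma$ is algebraically simple and is the only eigenvalue of $JH$ with positive real part. Complexify the space of pairs $(\operatorname{Re},\operatorname{Im})$. The Hermitian form $\langle H\zeta,\zeta\rangle$ is conserved by $e^{sJH}$. Letting $s\to-\infty$ shows that it vanishes on the span of all generalized eigenvectors with $\operatorname{Re}\lambda>0$.

On odd functions, $H$ is positive definite on a subspace of codimension one. The odd part of that span therefore has dimension at most one, and is spanned by $v'$.

Suppose that $\zeta$ is an even eigenvector with $\operatorname{Re}\lambda>0$ and $\|\zeta\|=1$. Put $e_1=iu_0$ and $e_2=u_1$. Write $\zeta=\zeta_1e_1+\zeta_2e_2+r$, with $r$ as in Eq. (15). Pairing $H\zeta=-\lambda J\zeta$ with $e_1,e_2,r$ gives

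$$\lambda\zeta_2=O(\sigma),\qquad\lambda\zeta_1=\zeta_2+O(\sigma),\qquad\langle H_0r,r\rangle=-\lambda\langle Jr,r\rangle+O(\sigma\|r\|).\tag{17}$$

If $|\lambda|\ge c_0/2$, then $\zeta_1,\zeta_2=O(\sigma)$. Equation (15) yields $\langle H\zeta,\zeta\rangle>0$, a contradiction.

If $|\lambda|<c_0/2$, then $\|r\|=O(\sigma)$ and $\langle H_0r,r\rangle=O(\sigma^2)$. From Eq. (16) and $e_1=iv-iw$,

$$\langle He_1,e_1\rangle=-\gamma\pi\cos\theta\,(1+o(1))+O(\sigma^2).$$

Consequently, for some $c_1>0$,

$$\langle H\zeta,\zeta\rangle\le-c_1\gamma|\zeta_1|^2-c_1|\zeta_2|^2+C\sigma|\zeta_2|+C\sigma^2 .$$

Here $\sigma^2=q\gamma/\eta=o(\gamma)$, and $|\zeta_1|^2+|\zeta_2|^2$ is bounded below. The right side is thus negative, again a contradiction. ∎

Write $U=\sum_lU_le^{i\pi ly}$. The proof also gives $U_1\to\frac\pi2e^{i\theta}$, so $U_1\ne0$.

## IV. Existence and stability of the circulation mode

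Now fix $q$ and $\eta$. In this section $o(1)$ refers to $n\to\infty$, and constants are independent of $n$.

**Mode expansion.** Let $p_m=\pi(m+\frac12)$, $\omega_m=p_m^2/2$ and $\Lambda=\operatorname{diag}(\omega_m-\mu)$. Write

$$u=2\sum_{m\ge0}a_m\cos p_m(1-x)=\sum_{p\in\pi(\mathbb Z+1/2)}a_pe^{ip(x-1)},\qquad a_{\pm p_m}=a_m .$$

Integration by parts turns Eq. (8), including the valve, into

$$\dot a=Ga+i\mathcal N(a)+ig(\Phi_m)_m,\qquad(Ga)_m=-i(\omega_m-\mu)a_m-q\sum_{j\ge0}a_j,\tag{18}$$

where

$$\mathcal N(a)_p=\sum_{p_1-p_2+p_3=p}a_{p_1}\bar a_{p_2}a_{p_3},\qquad\Phi_m=\int_0^1\Phi\cos p_m(1-x)\,dx .$$

We use the norms

$$|a|_1=\sum|a_m|,\qquad|a|_h^2=\sum(m+\tfrac12)^2|a_m|^2,\qquad\|a\|=|a|_1+n^{-1}|a|_h .$$

For fixed $n$, the last is equivalent to the $H^1$ norm, and $\sup|u|\le2\|a\|$. By Young's inequality, the trilinear form $\mathcal N$ is bounded in $\|\cdot\|$ uniformly in $n$. The bound survives if its terms are multiplied by arbitrary factors of modulus at most one.

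Call an $n$-independent matrix *low-lying* if it is bounded from $\ell^1$ to $h$ and its columns tend to zero in $\ell^1$. Its finite upper-left blocks converge to it in the $\ell^1$ operator norm. In the norm $\|\cdot\|$, the error is larger by at most $C/n$. In particular, its product on either side with the projection onto $m\ge n/2$ is $o(1)$.

We also use the following standard fact [14, Sec. V.3].

**(QC)** *Suppose a strongly continuous semigroup differs by compact operators from one of norm at most $e^{-qt}$. Then its generator has finitely many eigenvalues with $\operatorname{Re}\lambda\ge0$, each a pole of finite algebraic multiplicity. On the complementary spectral subspace the semigroup decays exponentially.*

**The valve.** The valve term in $G$ is unbounded. The next lemma converts it into uniform damping plus a low-lying correction.

**Lemma 2.** *There is an invertible $V=1+W$ such that*

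$$V^{-1}GV=-i\Lambda-q+B,$$

*with $W$, $V^{-1}-1$ and $B$ low-lying. The semigroup generated by $-i\Lambda-q+B$ decays exponentially in $\ell^1$, uniformly in $n$. On bounded time intervals, its norm in $\|\cdot\|$ is at most its $\ell^1$ norm plus $e^{-qt}+o(1)$.*

*Proof.* Fix $m_0\geq2$ and let $I_j=\{m\ne j:\max(m,j)>m_0\}$. Define

$$\beta_j=\sum_{m\in I_j}\frac1{\omega_m-\omega_j},\qquad s_j=\frac1{1-iq\beta_j},\qquad W_{mj}=\frac{iqs_j}{\omega_m-\omega_j}\quad(m\in I_j),$$

and set the other entries of $W$ to zero. Since $\beta_j$ is real, $|s_j|\le1$.

We have $\omega_m-\omega_j=\frac{\pi^2}2(m-j)(m+j+1)$. Column $j$ of $W$ therefore has bounded $h$ norm, and $\ell^1$ norm at most $Cq(\ln j_*)/j_*$, where $j_*=\max(j,m_0)$. So $W$ is low-lying, and $V$ is invertible for large $m_0$. The identities $V^{-1}-1=-WV^{-1}=-V^{-1}W$ show that $V^{-1}-1$ is low-lying.

Let $\mathbf e_j$ be the $j$th unit sequence. The entries of $V\mathbf e_j$ sum to $1+iqs_j\beta_j=s_j$. Substitution in Eq. (18) then gives

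$$GV=-iV\Lambda-qY,\qquad Y\mathbf e_j=s_j\sum_{m\notin I_j}\mathbf e_m .$$

For $j>m_0$ we have $Y\mathbf e_j=s_j\mathbf e_j$, and partial fractions give $\beta_j=1/(2p_j^2)$. Hence $1-Y$ is low-lying, and so is $B=qV^{-1}(W+1-Y)$.

Approximating $B$ by finite matrices shows that (QC) applies. If $Ga=\lambda a$ with $a\neq0$, then

$$\operatorname{Re}\lambda\sum|a_m|^2=-q\Big|\sum a_m\Big|^2 .$$

If $\operatorname{Re}\lambda=0$, the sum on the right vanishes. Then $a$ is an eigenvector of $\Lambda$, so it has exactly one nonzero entry, which is impossible. This proves decay in $\ell^1$. The decay is uniform in $n$ because $\mu$ contributes only a scalar phase. The last assertion follows from Duhamel's formula and the bound $B:\ell^1\to h$. ∎

**The pump.** Since $\Phi\le\sqrt\mu$ and $\Phi$ has a single maximum, integration by parts gives $|\Phi_m|\le2\sqrt\mu/p_m$. For odd $n$, symmetry about $x=1/2$ and Eq. (6) give

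$$\Phi_n=-\frac1k\int_0^{1/2}\Phi'(\cos kx+\sin kx)\,dx\ \longrightarrow\ -\frac1{\sqrt2}\int_0^\infty\frac{\cos\sqrt2z+\sin\sqrt2z}{\cosh^2z}\,dz .$$

The cosine integral equals $(\pi/\sqrt2)/\sinh(\pi/\sqrt2)$. The sine integral is positive because $\operatorname{sech}^2z$ decreases. Thus the limit is negative, $g$ is bounded, and $g\Phi_n=-q\eta$.

Remove the nonresonant pumping by setting $r_n=0$ and

$$r_m=\frac{g\Phi_m+iqs}{\omega_m-\mu}\quad(m\ne n),\qquad s=\sum_m r_m .$$

The scalar equation for $s$ is solvable, since its coefficient has real part one. For $m\ne n$ we have $|\omega_m-\mu|\ge|m-n|(m+n+1)$ once $n$ is large. It follows that $s$ and $\|r\|$ are $O(\ln n/n)$. With $a=r+Vb$, Eq. (18) becomes

$$\dot b=-i\Lambda b+\mathcal F(b),\qquad\mathcal F(b)=(-q+B)b+iV^{-1}\mathcal N(Vb+r)-(iq\eta+qs)V^{-1}\mathbf e_n .\tag{19}$$

The polynomial $\mathcal F$ and its derivatives are uniformly bounded on bounded sets. Let $S_t$ be the flow of Eq. (19).

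**Averaging.** Set $\Omega=\pi k$, so that

$$\omega_{n+l}-\mu=\Delta+\Omega l+\tfrac12\pi^2l^2 .$$

Define $Z(\xi)_{n+l}=U_le^{-il\xi}$ for $l\ge-n$. Each derivative of $Z$ in $\xi$ is uniformly bounded.

**Lemma 3.** *For every $\delta>0$ there are $T_0,\varrho,C_1>0$ such that the following hold for large odd $n$. They hold uniformly for $\xi\in\mathbb R$, $0\le t\le T_0+1$, $T_0\le T\le T_0+1$ and $\|b-Z(\xi)\|\le\varrho$.*

*(a) $S_tZ(\xi)=Z(\xi+\Omega t)+o(1)$.*

*(b) $S_tb$ is defined, and $\|DS_t(b)\|\le C_1$.*

*(c) $\|DS_T(b)w-\ell_\xi(w)Z'(\xi+\Omega T)\|\le C\delta\|w\|$.*

*Here $\ell_\xi$ is a real-linear functional of norm at most $C$, and $C$ is independent of $\delta$.*

*Proof.* Steps 1–3 apply on any fixed time interval. Put $\Psi(t)=Z(\xi+\Omega t)$. Inside cubic terms we may truncate $U$ to $|l|\le l_0$, with an error that tends to zero as $l_0\to\infty$, uniformly in $n$.

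*Step 1: sorting the cubic terms.* Call a term of $\mathcal N$ *diagonal* if $p_1=p_2$ or $p_3=p_2$. These terms sum to

$$4a_p\sum_{m\ge0}|a_m|^2-|a_p|^2a_p .$$

In Eq. (13), the diagonal terms of $|A|^2A$ together with the integral term give the same expression in the coefficients $A_l$.

Every other term has the mismatch

$$\varpi=\tfrac12(p^2-p_1^2+p_2^2-p_3^2)=(p_1-p_2)(p_3-p_2),$$

with both factors at least $\pi$ in modulus. Therefore

$$|\varpi|\le\Theta\ \Longrightarrow\ \text{all four wavenumbers lie within }2\Theta/\pi\text{ of each other.}\tag{20}$$

In the interaction variables $e^{i\Lambda t}b$, a term containing two or three factors of $\Psi$ oscillates with frequency $\varpi+O(1)$. The $O(1)$ depends on $l_0$ but not on $n$ or $\Theta$.

*Step 2: proof of (a) and (b).* Up to truncation errors, $\Psi$ and $\mathcal N(\Psi)$ are supported on $m\ge n/2$. Hence

$$\mathcal F(\Psi)=-q\Psi+i\mathcal N(\Psi)-iq\eta\,\mathbf e_n+o(1).$$

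The diagonal terms, and the other terms with all wavenumbers near $k$, reproduce the nonlinearity of Eq. (13). Since $U$ is stationary, they cancel the linear and pump terms in the residual of $\Psi$.

The remaining terms are finite in number and contain wavenumbers near both $k$ and $-k$. By Eq. (20), their frequencies tend to infinity, so their Duhamel integrals tend to zero. Gronwall's inequality gives (a). It also gives (b), and a uniform bound on $D^2S_t$, for small $\varrho$.

*Step 3: the linearized flow.* Consider $\dot w=(-i\Lambda+\mathcal A+\mathcal Q)w$, with uniformly bounded operators $\mathcal A(t),\mathcal Q(t)$, and set

$$\widehat{\mathcal Q}(t)=\int_0^te^{i\Lambda s}\mathcal Q(s)e^{-i\Lambda s}ds .$$

Dropping $\mathcal Q$ changes the propagator by $O(\sup\|\widehat{\mathcal Q}\|)$. To see this, differentiate $(1-\widehat{\mathcal Q})e^{i\Lambda t}w$ and apply Gronwall's inequality.

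By (a), we may linearize about $\Psi$. Up to $o(1)$, the equation is

$$\dot w=\big[-i\Lambda-q+B+iV^{-1}\mathcal N'(\Psi)V\big]w .$$

With $I=\sum|U_l|^2$, write, up to the truncation error,

$$\mathcal N'(\Psi)=4I+\mathcal C(t)+\mathcal Q(t).$$

Here $\mathcal Q$ contains the nondiagonal terms with $|\varpi|>\Theta$, and $\mathcal C$ contains all other terms except the scalar $4I$. Both are bounded uniformly in $n,l_0,\Theta$. Termwise integration gives $\|\widehat{\mathcal Q}\|\le C/(\Theta-O(1))$, so $\mathcal Q$ can be dropped for large $\Theta$. By Eq. (20), $\mathcal C$ is a finite matrix on a window $|m-n|\le M$, with $M$ independent of $n$. Let $P$ project onto this window.

The difference caused by $V$ is $V^{-1}[\mathcal C+\mathcal Q,W]$. Replace $W$ and $V^{-1}-1$ by finite matrices supported on $m\le m_1$. The error is arbitrarily small for large $m_1$ and $n$.

Each surviving term contains an entry of $\mathcal C+\mathcal Q$ with one index at most $m_1$. Such an entry is nondiagonal, and by Eq. (20) its frequency tends to infinity with $n$. The finite matrices shift this frequency by a bounded amount. The number of terms and their norms stay bounded, so these terms can also be dropped.

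Finally, $PB$ and $BP$ are $o(1)$. The propagator therefore splits into two blocks, with an error that can be made arbitrarily small by choosing first $l_0$, then $\Theta$ and $m_1$, and then $n$:

- Outside the window, it is the semigroup of Lemma 2 multiplied by $e^{4iIt}$.
- Inside the window, the substitution $w_{n+l}=e^{-il(\xi+\Omega t)}\hat w_l$ gives an autonomous finite system independent of $n$. Call its propagator $\mathcal M(t)$.

Apply the same sorting to $\mathcal L$ on $\ell^1(\mathbb Z)$, with wavenumbers $\pi l$. By Step 1, the retained terms coincide. Thus, to arbitrary accuracy in operator norm, $e^{t\mathcal L}$ is the direct sum of $\mathcal M(t)$ and the diagonal evolution

$$\hat w_l\mapsto e^{[-q+4iI-i\Delta-i\pi^2l^2/2]t}\,\hat w_l .$$

*Step 4: proof of (c).* The last statement shows that $e^{t\mathcal L}$ differs from this diagonal evolution by a compact operator. Generalized eigenfunctions in $\ell^1$ belong to $H^2$, so Lemma 1 applies to them. By (QC), $e^{t\mathcal L}$ converges in norm to a rank-one projection

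$$\Pi\hat w=\ell(\hat w)\,(-ilU_l)_l .$$

Choose $T_0$ so that, for $T\ge T_0$, the numbers $e^{-qT}$, $\|e^{T\mathcal L}-\Pi\|_{\ell^1}$ and the $\ell^1$ norm of the valve semigroup are at most $\delta$. Make the errors in Step 3 at most $\delta$. Take $M$ large enough that $\|(1-P)Z'\|\le\delta$.

Then $\|\mathcal M(T)P-\Pi\|_{\ell^1}\le3\delta$, and the outer block has norm $O(\delta)$. On the window, $|w|_1\le\|w\|\le3|w|_1$ for $n>M$. This proves (c) at $b=Z(\xi)$, with $\ell_\xi(w)=\ell((e^{il\xi}w_{n+l})_l)$, the missing entries being zero. The bound on $D^2S_T$ extends (c) to a ball of radius $\varrho$ independent of $n$. ∎

**Proof of Theorem 1.** Near the curve $Z$, define the position of the soliton by $\vartheta(b)=-\arg(b_{n+1}/U_1)$. One component of Eq. (19) gives

$$\dot\vartheta=\Omega+O(1)>0 .\tag{21}$$

Let $j_\xi(w)=-\operatorname{Im}(e^{i\xi}w_{n+1}/U_1)$. Then $j_\xi(Z(\xi))=0$ and $j_\xi(Z'(\xi))=1$. Let $P_\xi w=w-j_\xi(w)Z'(\xi)$. These operators are bounded independently of $\delta$ and $n$. Fix $\delta$ small in terms of their bounds and the constant $C$ of Lemma 3.

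*Existence.* Choose an integer $n_*$ with $2\pi n_*/\Omega\in[T_0+\frac14,T_0+\frac34]$. Put $T=(2\pi n_*+s)/\Omega$, where $|s|\le s_0$. On the ball $\|w\|\le\varrho$ in $\ker j_\xi$, consider

$$w\mapsto P_\xi\big[S_T(Z(\xi)+w)-Z(\xi)\big].$$

By Lemma 3, its derivative is $O(\delta+s_0)$, and its value at $0$ is $O(s^2)+o(1)$. For small $s_0$ and large $n$ it is a contraction of the ball. Its unique fixed point $w(s,\xi)=O(s^2)+o(1)$ is continuous in $s$.

The point $Z(0)+w(s,0)$ is fixed by $S_T$ if

$$j_0\big(S_T(Z(0)+w(s,0))\big)=\sin s+O(s^2)+o(1)$$

vanishes. For small $s_0$, the intermediate value theorem gives a root $s_n=o(1)$. Fix this $T$. We obtain a $T$-periodic solution with $b_*(t)=Z(\Omega t)+o(1)$ on $[0,T]$.

Every point of this orbit is fixed by $S_T$. By uniqueness of $w(s_n,\xi)$, the orbit has exactly one point $\Gamma(\xi)$ with $\vartheta=\xi$. By Eq. (21), it closes after one turn of $\vartheta$. Hence $\tau=T/n_*$ and $k\tau\to2$.

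Returning to $a=r+Vb$ changes $b_*$ by $o(1)$. Summing the Fourier series gives, uniformly over a period,

$$u_*=e^{ik(x-1)}U(x-1-kt)+e^{-ik(x-1)}U(1-x-kt)+o(1).$$

Together with Lemma 1, this proves Eq. (9).

*Stability.* For $\xi'$ near $\xi$, the chord $d=\Gamma(\xi')-\Gamma(\xi)$ joins two fixed points of $S_T$. Lemma 3(c) gives $P_\xi d=O(\delta\|d\|)$, and hence

$$d=j_\xi(d)Z'(\xi)+O(\delta|j_\xi(d)|).\tag{22}$$

Moreover, $j_\xi(d)=(1+o(1))\sin(\xi'-\xi)$ takes every sufficiently small value.

Let $b=\Gamma(\xi)+w$, where $\Gamma(\xi)$ is a nearest point of the orbit. By Lemma 3(c),

$$S_Tb=\Gamma(\xi)+\ell_\xi(w)Z'(\xi)+O(\delta\|w\|).$$

Choose $\xi'$ with $j_\xi(d)=\ell_\xi(w)$. Equation (22) then gives

$$\operatorname{dist}(S_Tb,\Gamma)\le C\delta\|w\|\le\tfrac12\operatorname{dist}(b,\Gamma).\tag{23}$$

Also $\|S_Tb-b\|\le C\operatorname{dist}(b,\Gamma)$. The iterates of $b$ therefore converge geometrically to a point of $\Gamma$. Lemma 3(b) covers the intermediate times. ∎

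Suppose a small term $h(t)$ is added to Eq. (19). Applying Gronwall's inequality on each interval of length $T$, and then Eq. (23), gives

$$\operatorname{dist}(b(t),\Gamma)\le C\Big[2^{-t/T}\operatorname{dist}(b(0),\Gamma)+\sup_{s\le t}\|h(s)\|\Big].\tag{24}$$

Equation (21) remains valid.

## V. Depletion of the reservoir

We now prove Theorem 2. From here on $n$ is fixed, and constants may depend on it. Put $\chi=\sqrt\varepsilon\,\phi$ and $g'=\kappa/\sqrt\varepsilon$. Equations (1) and (2) become

$$i\psi_t=-\tfrac12\psi_{xx}-|\psi|^2\psi-g'\chi,\qquad i\chi_t=-\tfrac12\chi_{xx}+|\chi|^2\chi-\varepsilon g'\psi .$$

The source $\psi$ does not satisfy the reservoir's boundary condition at $x=1$. To remove this mismatch, let $\mathcal G$ be the inverse of $-\frac12\partial_x^2$ with Dirichlet conditions, and set $\tilde\chi=\chi-\varepsilon g'\mathcal G\psi$. Since

$$\mathcal G(i\psi_t)=\psi-x\psi(1)-\mathcal G(|\psi|^2\psi+g'\chi)\in H_0^1,$$

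we obtain

$$i\tilde\chi_t=-\tfrac12\tilde\chi_{xx}+|\tilde\chi|^2\tilde\chi+\varepsilon\mathcal R(\psi,\tilde\chi).\tag{25}$$

The map $\mathcal R$ takes values in $H^1_0$. It is bounded and Lipschitz on bounded sets of $H^1\times H_0^1$, uniformly for small $\varepsilon$. Together with Lemma 2, this gives a unique local solution, which continues as long as it stays bounded.

Consider

$$\mathcal E(\chi)=\int_0^1\Big(\tfrac12|\chi_x|^2+\tfrac12|\chi|^4-\mu|\chi|^2\Big)dx .$$

The operator $L_r=-\frac12\partial_x^2+\Phi^2-\mu$ annihilates the positive function $\Phi$. It is therefore nonnegative, with a one-dimensional kernel. The second variation of $\mathcal E$ at $\Phi$ is given by $L_r+2\Phi^2$ on real parts and $L_r$ on imaginary parts.

Let $d(t)$ be the $H^1$ distance from $\tilde\chi$ to the circle $\{e^{i\alpha}\Phi\}$. For small $d$, the excess $\mathcal E(\tilde\chi)-\mathcal E(\Phi)$ is comparable to $d^2$, and $\|\mathcal E'(\tilde\chi)\|_{H^{-1}}\le Cd$.

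The unperturbed part of Eq. (25) conserves $\mathcal E$. As long as $\psi$ is bounded in $H^1$, we thus have $|d\mathcal E/dt|\le C\varepsilon d$. This computation is justified by Galerkin approximation, since $H_0^1$ is an algebra. Integration gives

$$d(t)\le C[d_2+\varepsilon(1+t)].\tag{26}$$

Define $\alpha=-\arg\int_0^1\tilde\chi\,\Phi\,dx$. Testing Eq. (25) against $\Phi$ yields

$$|\dot\alpha-\mu|+\|e^{i\alpha}\chi-\Phi\|_{H^1}\le C(d+\varepsilon).$$

The function $u=e^{i\alpha}\psi$ solves Eq. (8) with the additional term

$$-(\dot\alpha-\mu)u-(g'e^{i\alpha}\chi-g\Phi).$$

This term vanishes at $x=0$, and by Eq. (26) its $H^1$ norm is at most $C[d_2+\varepsilon(1+t)]$. Equation (24) now gives Eq. (12).

These estimates hold while $d$ is small and $u$ stays in a fixed neighborhood of $\mathcal O$. For small $c$, Eqs. (12) and (26) keep the solution strictly inside that region up to $t=c/\varepsilon$. By continuity, they hold on the whole interval.

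Decreasing $c$ if necessary, we have throughout

$$|\psi(1,t)|=2\eta\,Q(\vartheta/\pi)+O(\eta^{-1/2}),\qquad\dot\vartheta=\pi k+O(1).$$

The last $O(1)$ is uniform in $n$ by Eq. (21). For $n_0$ large enough, each turn of $\vartheta$ therefore releases one pulse obeying Eq. (11), and at least $ck/(3\varepsilon)$ turns are completed. ∎

## VI. Conclusion

We have proved that the dual-core laser, with no change to its equations or boundary conditions, supports stable circulation of a single narrow soliton. The duty cycle is approximately $0.881/\eta$ and has no positive lower bound, compared with about 30% in Ref. [5]. The mean flux $4q\eta$ has no upper bound. Both statements hold for every $q>0$, and the number of pulses grows linearly with the size of the reservoir.

In physical units, take a cavity of length $L$, transverse oscillator length $a_\perp$, scattering length $a<0$ and atomic mass $m$. One unit of norm corresponds to $a_\perp^2/(2|a|L)$ atoms. The repetition period and the number of atoms in a pulse are then approximately

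$$\frac{2mL^2}{\hbar k}\qquad\text{and}\qquad\frac{4q\eta\,a_\perp^2}{k|a|L}.$$

Since our proof takes $k$ large after $q$ and $\eta$ are fixed, the large flux is carried by frequent pulses of small scaled norm. Any prescribed atom number per pulse can be reached within the model by reducing both scattering lengths in proportion. At a fixed scattering length, we claim no gain in pulse size over Ref. [5].

The thresholds $\eta_0$, $n_0$ and the constant $c$ are not explicit, and the theorems do not cover the particular parameters simulated in Ref. [5]. The stability is local, so the soliton must be seeded. Whether it can form by itself from an empty cavity in this regime remains open.
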